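\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\IZFN}{\mathbf{IZF}_{\NN}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IKP}{\mathbf{IKP}}
\newcommand{\IKPP}{\mathbf{IKP}(\PP)}
\newcommand{\IKPE}{\mathbf{IKP}(\EE)}
\newcommand{\KPP}{\mathbf{KP}(\PP)}
\newcommand{\BH}{\psi_\Omega(\varepsilon_{\Omega+1})}
\newcommand{\rr}{\mathrel{\mathbf r}}
\newcommand{\rp}{\mathrel{\mathbf r^+}}
\newcommand{\slp}{\mathrel{\rhd^+}}
\newcommand{\Sl}{\mathord{\mid}\,}
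\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Val}{\mathrm{Val}}

\begin{document}
\title{Ordinal analysis and the existence property for intuitionistic set theories with negative separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collection and unrestricted Separation together give intuitionistic Zermelo-Fraenkel set theory, $\IZF$, the strength of $\ZF$ and deprive it of the existence property. With bounded Separation, by contrast, Collection can be removed by ordinal analysis, even in the presence of Powerset. Cook and Rathjen, who carried out such analyses, expressed the hope that negative Separation would be no obstacle either. We confirm this for a considerably larger scheme. Let $\IZFN$ be $\IZF$ with Separation restricted to formulae in which no unbounded existential quantifier occurs strictly positively. We show that $\IZFN$ is conservative over intuitionistic power Kripke-Platek set theory for $\Sigma^\PP$-formulae, that it has the existence property, and that every set it provably defines has rank below the Bachmann-Howard ordinal. Allowing one existential quantifier in front of the separating formulae restores all of $\IZF$.

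The proof of the existence property is direct. It also covers the intuitionistic Kripke-Platek theories, and the three variants of constructive Zermelo-Fraenkel set theory for which the property was announced by Rathjen.
\end{abstract}

\section{Introduction}
J\"ager's analysis of Kripke-Platek set theory \cite{J} shows that the uses of Collection in a proof of a $\Sigma$-sentence can be traded for an explicit ordinal bound. Rathjen \cite{R14} found that the method tolerates the powerset axiom if one is content to bound the height of the von Neumann hierarchy. Cook and Rathjen \cite{CR} carried it over to the intuitionistic theories $\IKP$, $\IKPE$ and $\IKPP$. We shall use one of their results.

\begin{theorem}[{\cite[Section 3.5]{CR}}]\label{CR}
If $\IKPP$ proves a $\Sigma^\PP$-sentence $A$, then $V_\alpha\models A$ for some $\alpha$ below the Bachmann-Howard ordinal $\BH$.
\end{theorem}

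All these theories have bounded Separation only. Classically this cannot be helped, since Powerset, Collection and Separation for $\Pi_1$-formulae already produce uncountable ordinals. In \cite[Section 1.3]{CR} it is suggested that intuitionistic logic may behave differently, and that Collection might remain eliminable when Separation is allowed for all negated formulae. We prove that this is so, and that one can go on to within one quantifier of full Separation.

\subsection{Collection and the existence property}
The analyses in \cite{CR} were made with the following property in view.

\begin{definition}
A set theory $T$ has the \emph{existence property with parameters} if, whenever $T\vdash\exists y\,A(\bar x,y)$, there is a formula $C(\bar x,y)$ such that
\[T\vdash\exists!y\,C(\bar x,y)\wedge\forall y\,(C(\bar x,y)\to A(\bar x,y)).\]
Here all free variables are displayed. For empty $\bar x$ this is the \emph{existence property}.
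\end{definition}

The version of $\IZF$ with Replacement has the existence property \cite{My}, while $\IZF$ itself, which has Collection, lacks it \cite{FS}. Beeson \cite[IX.1]{Be} asked whether it can hold for a reasonable theory with Collection. Swan \cite{Sw} showed that it fails for constructive Zermelo-Fraenkel set theory, $\CZF$. For the variants $\CZF^-$, $\CZF_\EE$ and $\CZF_\PP$, Rathjen \cite{R12a} obtained definable inhabited \emph{sets} of witnesses and announced the full property, to be derived by ordinal analysis. The last steps are deferred in \cite{CR} to a paper which, as far as we know, has not appeared. None of these three theories has unbounded Separation.

\subsection{Set theories with quasi-negative separation}
The language has $\in$ and $=$, the logic is intuitionistic, and $\neg A$ stands for $A\to\bot$. In a $\Delta_0$-formula all quantifiers have the form $Qx\in a$. In $\Delta_0^\PP$-formulae we also allow $Qx\subseteq a$, and in $\Delta_0^\EE$-formulae quantifiers over the functions from $a$ to $a'$.

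The classes $\Sigma^\PP$ and $\Pi^\PP$ are generated simultaneously. Both contain $\bot$ and the atomic formulae and are closed under $\wedge$, $\vee$, $Qx\in a$ and $Qx\subseteq a$. The first is closed under $\exists$ and the second under $\forall$. If $A$ is $\Sigma^\PP$ and $B$ is $\Pi^\PP$, then $B\to A$ is $\Sigma^\PP$ and $A\to B$ is $\Pi^\PP$. Thus $\Delta_0^\PP$ is contained in both classes.

\begin{definition}\label{theories}
The \emph{basic axioms} are Extensionality, Pair, Union, Infinity and Set Induction for all formulae. Infinity is $\exists b\,\Inf(b)$, where the $\Delta_0$-formula $\Inf(b)$ says that $b$ contains $\emptyset$, is closed under $y\mapsto y\cup\{y\}$, and has no elements but $\emptyset$ and successors of its elements. By Set Induction such a $b$ is unique.\footnote{The form of Infinity in \cite{CR} provides an inhabited $x$ each of whose elements belongs to an element of $x$. Then $\Inf(f(\mathrm{TC}(x)))$, where $f(y)=\{\emptyset\}\cup\{n\cup\{n\}: n\in f(z),\ z\in y\}$ is defined by $\Sigma$-recursion.} \emph{Strong Collection} for $A$ is
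\[(\forall x\in a)\exists y\,A\;\to\;\exists b\,[(\forall x\in a)(\exists y\in b)A\wedge(\forall y\in b)(\exists x\in a)A].\]

$\IKP$ consists of the basic axioms with Separation and Strong Collection for $\Delta_0$-formulae. $\IKPE$ adds Exponentiation and extends both schemes to $\Delta_0^\EE$. $\IKPP$ adds Powerset and extends them to $\Delta_0^\PP$. With classical logic $\IKPP$ becomes $\KPP$.

$\CZF^-$ is $\IKP$ with Strong Collection for all formulae. Adding Exponentiation gives $\CZF_\EE$, and adding Powerset gives $\CZF_\PP$. Finally $\IZF$ is $\CZF_\PP$ with Separation for all formulae.
\end{definition}

\begin{definition}
The class $\NN$ of \emph{quasi-negative} formulae is the least class which contains $\bot$ and the atomic formulae, is closed under $\wedge$, $\vee$, $Qx\in a$ and $\forall x$, and contains $A\to B$ whenever $B\in\NN$ and $A$ is \emph{arbitrary}. The theory $\IZFN$ is $\CZF_\PP$ with Separation for all formulae in $\NN$.
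\end{definition}

All negations and all formulae without unbounded $\exists$ are quasi-negative. Since $(Qx\subseteq a)B$ can be written as $\forall c\,(c=\PP(a)\to(Qx\in c)B)$, and similarly for function quantifiers, $\IZFN$ contains $\IKPP$ and $\IKPE$. The next observation, which uses the familiar impredicative definition of $\exists$, shows how close it comes to $\IZF$.

\begin{proposition}\label{sharp}
Over $\CZF^-$, Separation for the formulae $\exists y\,B$ with $B\in\NN$ implies full Separation.
\end{proposition}
\begin{proof}
We show by induction that every formula is equivalent to a quasi-negative one. Only the step from $B\in\NN$ to $\exists y\,B$ needs attention. Write $I(p)$ for $(\exists z\in p)\,z=z$. The formula $\forall p\,[\forall y\,(B\to I(p))\to I(p)]$ is quasi-negative and follows from $\exists y\,B$. For the converse take $p=\{z\in 1:\exists y\,B\}$.
\end{proof}

\subsection{Outline of the paper}
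Section 2 sets up computation with sets. Section 3 gives a relativised ordinal analysis of $\IZFN$. We prove that $\IZFN$ is conservative over $\IKPP$ for $\Sigma^\PP$-formulae (Theorem \ref{cons}), and that each of its existential theorems, \emph{of any complexity}, has a witness of rank below $\BH$ (Corollary \ref{rank}). Section 4 proves the existence property with parameters for $\IZFN$ and for the other theories of Definition \ref{theories}, except $\IZF$ and $\KPP$ (Theorem \ref{EP}). By Proposition \ref{sharp}, all three results fail when one more existential quantifier is admitted in Separation. The metatheory is $\ZF$, in which each derivation is treated separately.

Conservativity of $\CZF_\PP$ over $\IKPP$ for $\Pi_2^\PP$-sentences is due to Rathjen \cite{R12a}; see \cite{R12b,CR2} for related results. The realizability of Section 3 is a set-theoretic relative of bounded modified realizability \cite{FN} and Herbrand realizability \cite{BBS}. Functionals of finite type have been applied to set theories with bounded Separation by Burr \cite{Bu} and Ferreira \cite{Fe}. In arithmetic, Kohlenbach \cite{Ko} showed that comprehension for negated formulae does not affect the growth of extracted bounds. Section 4 combines a variant of Rathjen's realizability with sets of witnesses \cite{R12a} with the slash of Friedman and Myhill \cite{My}. The way in which the two are coupled makes ordinal analysis unnecessary for the existence property.

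\section{Set recursion}
We recall set recursion \cite{No,R12a} in a form that admits additional primitives.

Let $T$ be one of the theories of Definition \ref{theories}, possibly with further axioms. An \emph{operation} of $T$ is a definable function on sets which $T$ proves to be total. For the Kripke-Platek theories we require the definition to be \emph{strictly $\Sigma$}, that is, built from the bounded formulae of the theory by $\wedge$, $\vee$, its bounded quantifiers and $\exists$. These theories prove Strong Collection for strictly $\Sigma$ formulae and allow definitions by $\Sigma$-recursion (see \cite{AR} and \cite[Section 1.2]{CR}).

Write $[A]$ for $\{z\in1:A\}$. Fix a finite list of operations which includes $\{x,y\}$, $x\cup y$, $[x=y]$, the Kuratowski pair $(x,y)$, and total projections $p_0,p_1$ with $p_i(x_0,x_1)=x_i$.

\begin{definition}
The \emph{primitives} are $\mathbf k,\mathbf s,\mathbf u$, of arities $2,3,2$, and the operations $F$ on the list, each with its arity $n\geq1$. Number the primitives. For a primitive $c$ and $j$ below its arity, the code $c[x_1,\dots,x_j]$ is the tuple consisting of the number of $c$, $j$ and $x_1,\dots,x_j$. We write $c$ for $c[\,]$. The rules of application are:
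\begin{enumerate}
\item $c[x_1,\dots,x_j]\cdot y\simeq c[x_1,\dots,x_j,y]$ if $j+1$ is below the arity of $c$.
\item $\mathbf k[x]\cdot y\simeq x$, and $F[x_1,\dots,x_{n-1}]\cdot y\simeq F(x_1,\dots,x_{n-1},y)$.
\item $\mathbf s[x,y]\cdot z\simeq v$ if $x\cdot z\simeq v_0$, $y\cdot z\simeq v_1$ and $v_0\cdot v_1\simeq v$.
\item $\mathbf u[a]\cdot f\simeq v$ if $f\cdot x$ has a value for each $x\in a$ and $v$ is the union of these values.
\end{enumerate}
A \emph{computation} is a set $C$ of quadruples $(\alpha,e,x,v)$, each of which follows by a rule from quadruples in $C$ whose first component is an element of $\alpha$. For rule 4 this means that each $x\in a$ has such a premise $(\alpha',f,x,w)$ with $w\subseteq v$, and that each element of $v$ lies in such a $w$. We put $e\cdot x\simeq v$ if some computation contains a quadruple $(\alpha,e,x,v)$.
\end{definition}

\begin{lemma}
$T$ proves that application is single valued and closed under the rules. For the Kripke-Platek theories it is strictly $\Sigma$.
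\end{lemma}
\begin{proof}
A code determines the rule that applies to it, so single-valuedness follows by Set Induction on $\alpha$. The last claim is read off from the definition. Given the premises of a rule, Strong Collection yields a set of computations covering all of them. Its union is a computation, from which the value $v$ can be formed. Adjoin the conclusion, with the set of all first components used so far as its first component.
\end{proof}

\emph{Terms} are built by application from variables, primitives and the sets $0=\emptyset$, $1$, $\omega$. Application is strict, associates to the left, and is often written as juxtaposition. An assertion about a term includes that the term has a value. As in any partial combinatory algebra \cite[Chapter VI]{Be}, there are terms $\lambda x.t$ which always have a value and satisfy $(\lambda x.t)x\simeq t$. Also, for each term $t(r,g,x)$ there is a closed term $R$ such that $Rg$ always has a value and $Rgx\simeq t(R,g,x)$. For a term $t'$ we read $t(t')$ as $(\lambda x.t)t'$, and we abbreviate
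\[\bigcup_{x\in a}t\;:=\;\mathbf u\,a\,(\lambda x.t).\]

\section{The case of $\IZFN$}
In this section a realizer for $\exists y\,A$ supplies only a set in which a witness can be found. Separation never enlarges a set, so realizers need not evaluate the separating formula. They can moreover be taken to be total. This allows us to close them off inside a set, where realizability becomes a bounded notion.

\subsection{A calculus of bounds}
We apply Section 2 to $\IKPP$, with $\PP$ added to the list of operations.

\begin{definition}
The \emph{types} are generated from $o$ by $\times$ and $\to$. The \emph{typed constants} are $\mathbf k$, $\mathbf s$, pairing and the projections, each at all of its usual types, together with
\[\emptyset,\omega:o,\qquad \PP:o\to o,\qquad \{\cdot,\cdot\},\,\cup:o\to o\to o,\qquad \mathbf u:o\to(o\to o)\to o\]
and the recursors $R_\sigma$ below. Typed terms are formed from these and typed variables by application. They are closed under $\lambda$-abstraction. Define $0_\sigma:\sigma$ and $J_\sigma:o\to(o\to\sigma)\to\sigma$ by
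\begin{align*}
0_o&=\emptyset,& J_o&=\mathbf u,\\
0_{\sigma\times\tau}&=(0_\sigma,0_\tau),& J_{\sigma\times\tau}&=\lambda af.\big(J_\sigma a(\lambda x.p_0(fx)),\,J_\tau a(\lambda x.p_1(fx))\big),\\
0_{\sigma\to\tau}&=\lambda z.0_\tau,& J_{\sigma\to\tau}&=\lambda afz.J_\tau a(\lambda x.fxz).
\end{align*}
We write $\bigsqcup_{x\in a}t$ for $J_\sigma a(\lambda x.t)$. The binary join $r\sqcup r'$ is obtained from $\cup$ by the same componentwise and pointwise recursion. The constant $R_\sigma:(o\to\sigma\to\sigma)\to o\to\sigma$ is a closed term such that $R_\sigma g$ always has a value and
\[R_\sigma gx\simeq g\,x\,(J_\sigma x(R_\sigma g)).\]
Let $H_o$ be the class of all sets, $H_{\sigma\times\tau}=H_\sigma\times H_\tau$, and $H_{\sigma\to\tau}=\{e:\forall z\in H_\sigma\;ez\in H_\tau\}$.
\end{definition}

\begin{lemma}[Totality]\label{total}
For each typed constant of type $\sigma$, $\IKPP$ proves that it belongs to $H_\sigma$. Hence so does each term of type $\sigma$ whose variables range over the appropriate classes $H_\tau$.
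\end{lemma}
\begin{proof}
Only $R_\sigma$ needs an argument. Induction on $\sigma$ shows that $J_\sigma af\in H_\sigma$ as soon as $fx\in H_\sigma$ for all $x\in a$. For $g\in H_{o\to\sigma\to\sigma}$, Set Induction on $x$ now gives $R_\sigma gx\in H_\sigma$.
\end{proof}

\begin{lemma}[Closure]\label{closure}
Let $K$ be a finite set of typed constants. $\IKPP$ proves that for all $\bar c$ there are sets $M$ and $D_\sigma$, for $\sigma$ equal to $o$ or to a subtype of a type in $K$, such that:
\begin{description}
\item[i)] $M$ contains $\bar c$, is transitive and is closed under subsets.
\item[ii)] $D_o=M$, and each constant in $K$ of type $\sigma$ lies in $D_\sigma$.
\item[iii)] Application maps $D_{\sigma\to\tau}\times D_\sigma$ into $D_\tau$, and the graph of this map is a set.
\end{description}
\end{lemma}
\begin{proof}
For a set $X$, form by recursion on $\omega$ the set of formal typed terms built by application from $K$ and from the elements of $X$, regarded as constants of type $o$. Only the finitely many types mentioned in the statement occur. So a single formula says that a formal term has a value in the class $H_\sigma$ belonging to its type. This holds for all formal terms, by Lemma \ref{total} and induction on their height. Evaluation is strictly $\Sigma$ and single valued. Hence the values of type $\sigma$ form a set $\Val_\sigma(X)$, and $\Val_\sigma$ is an operation. Put
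\[M_0=\{\bar c\},\qquad M_{n+1}=\PP(\mathrm{TC}(\Val_o(M_n))),\qquad M=\bigcup_{n\in\omega}M_n,\qquad D_\sigma=\Val_\sigma(M),\]
where $\mathrm{TC}(X)$ is the least transitive superset of $X$. Then $M_n\subseteq\Val_o(M_n)\subseteq M_{n+1}$, and $M_{n+1}$ is transitive and closed under subsets. The finitely many elements of $M$ in a formal term lie in a single $M_n$, so $D_o=M$. The graphs in iii) exist by Strong Collection.
\end{proof}

\subsection{Realizability by bounds}
In this section $Qx\in a$ and $Qx\subseteq a$ are primitive quantifiers. We write $x\mathrel\rho a$ for either $x\in a$ or $x\subseteq a$, and correspondingly $\hat a$ for $a$ or $\PP(a)$. We work in two settings at once.
\begin{description}
\item[(I)] The background theory is $\IKPP$, and $M$ and $D_\sigma$ are the sets given by Lemma \ref{closure}.
\item[(II)] The background theory is $\IZFN+\Gamma$, where $\Gamma$ is a set of quasi-negative sentences. Here $M$ is the class of all sets and $D_\sigma=H_\sigma$.
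\end{description}
For a fixed derivation the arguments below use finitely many typed terms, which do not depend on $M$. In (I) we let $K$ consist of their constants. Thus in both settings every term we write denotes an element of the appropriate $D_\sigma$ when its variables do, \emph{whether or not these realize anything}.

\begin{definition}
We assign a type $\tau(A)$ to each formula and define $r\Vdash A$, for $r\in D_{\tau(A)}$ and parameters in $M$, as follows.
\[\begin{array}{lll}
A&\tau(A)&r\Vdash A\\ \hline
\text{atomic or }\bot&o&A\\
B\wedge C&\tau(B)\times\tau(C)&p_0r\Vdash B\ \wedge\ p_1r\Vdash C\\
B\vee C&\tau(B)\times\tau(C)&p_0r\Vdash B\ \vee\ p_1r\Vdash C\\
B\to C&\tau(B)\to\tau(C)&(\forall z\in D_{\tau(B)})(z\Vdash B\to rz\Vdash C)\\
(Qx\mathrel\rho a)B&\tau(B)&(Qx\mathrel\rho a)\ r\Vdash B\\
\forall x\,B&o\to\tau(B)&(\forall x\in M)\ rx\Vdash B\\
\exists x\,B&o\times\tau(B)&(\exists x\in p_0r)\ p_1r\Vdash B
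\end{array}\]
In setting (II) the clause for $B\to C$ has $B\to C$ itself as a further conjunct.
\end{definition}

In setting (I), $r\Vdash A$ is expressed by a $\Delta_0^\PP$-formula with $M$, the $D_\sigma$ and the graphs of application as parameters. So Separation is available for it, however complex $A$ may be. From now on we omit the subscript of $0_\sigma$.

\begin{lemma}\label{basic}
The following hold in both settings.
\begin{description}
\item[i)] Let $a\in M$ and $f\in D_{o\to\tau(A)}$. If $fy\Vdash A$ for some $y\in a$, then $J_{\tau(A)}af\Vdash A$. Likewise $r\sqcup r'\Vdash A$ if $r\Vdash A$ or $r'\Vdash A$.
\item[ii)] If $A\in\NN$ and $r\Vdash A$, then $0\Vdash A$.
\item[iii)] If $A$ is $\Sigma^\PP$ and $r\Vdash A$, then $A$ holds. If $B$ is $\Pi^\PP$ and holds, then $0\Vdash B$.
\end{description}
In setting (II) we also have:
\begin{description}
\item[iv)] $r\Vdash A$ implies $A$, for every $A$. If $A\in\NN$, then $A$ implies $0\Vdash A$.
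\end{description}
\end{lemma}
\begin{proof}
All parts are proved by induction on the formula.

i) Joins commute with projections and with application to an argument, by their definition. So the cases $\wedge,\vee,\to,\forall$ reduce to the induction hypothesis, as do the bounded quantifiers, which leave the realizer unchanged. For $\exists x\,B$, the first component of the join includes $p_0(fy)$ and therefore contains the witness. The induction hypothesis applies to the second component.

ii) Projections and values of $0$ are again $0$. The only clause that could fail for $0$ is that for an unbounded $\exists$, which does not arise. In the case $B\to C$ we use the induction hypothesis only for $C$.

iii) We prove the two claims together. If $r\Vdash B\to A$ and $B$ holds, then $0\Vdash B$, so $r0\Vdash A$ and $A$ holds. If $A\to B$ holds and $z\Vdash A$, then $A$ holds, so $B$ holds and $0\Vdash B$. The bounded quantifiers cause no difficulty, since $M$ contains all elements and subsets of its elements. The other cases are immediate.

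iv) The first claim is clear from the added conjunct and $M=V$. For the second, suppose that $B\to C$ holds, with $C\in\NN$. If $z\Vdash B$ then $B$ holds, so $C$ holds and $0\Vdash C$. The other cases are immediate.
\end{proof}

\subsection{Embedding $\IZFN$ into the calculus}
\begin{theorem}[Soundness]\label{sound}
Suppose $B$ is derived from assumptions $A_1,\dots,A_n$ in $\IZFN$, or in $\IZFN+\Gamma$ in setting (II), with free variables among $\bar x$. Then there is a term $t(\bar x,\bar z)$ of type $\tau(B)$ for which the background theory proves: if $\bar x\in M$ and $z_i\Vdash A_i$ for all $i$, then $t(\bar x,\bar z)\Vdash B$.
\end{theorem}
\begin{proof}
We use induction on a natural deduction derivation. Variables that drop out of a sequent are replaced by $\emptyset$.

\medskip\noindent Case 1. Logical rules. Assumptions and the rules for $\wedge,\to,\forall$ are interpreted by variables, pairs, projections, abstraction and application. For $\to$-introduction in setting (II), the assumptions hold by Lemma \ref{basic}iv), so the derived implication holds too. We use $0$ for $\bot$-elimination and for $x=x$, and substitution of equals leaves the term unchanged. If $t_0,t_1,t_2$ belong to the premises, we take
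\[\begin{array}{llll}
(\vee I)&(t_0,0)\text{ or }(0,t_0),\qquad&(\vee E)&t_1(p_0t_0)\sqcup t_2(p_1t_0),\\[2pt]
(\exists I)&(\{y\},t_0),&(\exists E)&\bigsqcup_{x\in p_0t_0}t_1(x,p_1t_0),
\end{array}\]
where $y$ is the witnessing variable. In each elimination, all the joined terms have values and at least one realizes the conclusion. So Lemma \ref{basic}i) applies.

\medskip\noindent Case 2. The defining axioms of the bounded quantifiers have these realizers:
\[\begin{array}{ll}
(\forall x\mathrel\rho a)A\to\forall x(x\mathrel\rho a\to A)&\lambda rxz.r\\[2pt]
\forall x(x\mathrel\rho a\to A)\to(\forall x\mathrel\rho a)A\qquad&\lambda r.\bigsqcup_{x\in\hat a}rx0\\[2pt]
(\exists x\mathrel\rho a)A\to\exists x(x\mathrel\rho a\wedge A)&\lambda r.(\hat a,(0,r))\\[2pt]
\exists x(x\mathrel\rho a\wedge A)\to(\exists x\mathrel\rho a)A&\lambda r.p_1(p_1r).
\end{array}\]
Here we use Lemma \ref{basic}iii) for $x\mathrel\rho a$, and Lemma \ref{basic}i) in the second line. In setting (II), the implication $x\mathrel\rho a\to A$ in the first line holds by Lemma \ref{basic}iv).

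\medskip\noindent Case 3. Extensionality is $\Pi^\PP$ and so is realized by $0$. The sentences in $\Gamma$ are realized by $0$, by Lemma \ref{basic}iv). Pair, Union, Infinity and Powerset can be written as $\exists b\,B$ with $B$ in $\Delta_0^\PP$. A witness is given by a typed term $w$, namely $\{a,a'\}$, $\mathbf u\,a(\lambda x.x)$, $\omega$ or $\PP(a)$. Then $(\{w\},0)$ is a realizer.

\medskip\noindent Case 4. Separation for $A\in\NN$ is
\[\exists b\,[(\forall x\in b)(x\in a\wedge A)\wedge(\forall x\in a)(A\to x\in b)].\]
Let $b=\{x\in a:0\Vdash A\}$. In setting (I) this set exists by $\Delta_0^\PP$-Separation. In setting (II) it is $\{x\in a:A\}$, by Lemma \ref{basic}iv). Now $0$ realizes the first conjunct by the definition of $b$, and the second by Lemma \ref{basic}ii). As $b\in\PP(a)$, the axiom is realized by $(\PP(a),0)$, a term which does not depend on $b$.

\medskip\noindent Case 5. Set Induction for $A$ is realized by $R=R_{\tau(A)}$. Suppose $g\Vdash\forall x((\forall y\in x)A(y)\to A(x))$, and assume inductively that $x\in M$ and $Rgy\Vdash A(y)$ for all $y\in x$. By Lemma \ref{basic}i), $J_{\tau(A)}x(Rg)$ realizes $A(y)$ for every $y\in x$. So it realizes $(\forall y\in x)A(y)$, whence $Rgx\Vdash A(x)$.

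\medskip\noindent Case 6. Strong Collection. Suppose $r\Vdash(\forall x\in a)\exists y\,A$, and put $w=p_0r$ and $q=p_1r$. Then $(\forall x\in a)(\exists y\in w)\,q\Vdash A$. There is $b\subseteq w$ with
\[(\forall x\in a)(\exists y\in b)\,q\Vdash A\qquad\text{and}\qquad(\forall y\in b)(\exists x\in a)\,q\Vdash A.\]
In setting (I) take $b=\{y\in w:(\exists x\in a)\,q\Vdash A\}$. In setting (II) apply Strong Collection to the formula $y\in w\wedge q\Vdash A$. Thus $\lambda r.(\PP(p_0r),(p_1r,p_1r))$ realizes the axiom.
\end{proof}

\subsection{A relativised ordinal analysis of $\IZFN$}
\begin{theorem}\label{cons}
$\IZFN$ is conservative over $\IKPP$ for $\Sigma^\PP$-formulae. If excluded middle for all quasi-negative formulae is added, the resulting theory is conservative over $\KPP$ for these formulae.
\end{theorem}
\begin{proof}
Let $\IZFN\vdash A(\bar x)$ with $A$ in $\Sigma^\PP$. Argue in $\IKPP$. Given $\bar x$, choose $M$ containing $\bar x$ by Lemma \ref{closure}. Then $A(\bar x)$ is realized in setting (I), by Theorem \ref{sound}, and so holds by Lemma \ref{basic}iii).

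For the second claim take $KP(\PP)$ as the background theory, and let $B\in\NN$. Either $0\Vdash B$, or else nothing realizes $B$, by Lemma \ref{basic}ii), and then $0\Vdash\neg B$. So $0\Vdash B\vee\neg B$.
\end{proof}

In particular $\IZFN$ is equiconsistent with $\IKPP$, and Theorem \ref{CR} holds for $\IZFN$. Setting (II) removes the restriction to $\Sigma^\PP$-formulae from the ordinal bound.

\begin{theorem}\label{bound}
Let $\Gamma$ be a set of quasi-negative sentences and let $A$ be any formula. If $\IZFN+\Gamma\vdash\exists y\,A(\bar x,y)$, then there is a term $t(\bar x)$ of type $o$ such that $\IKPP$ proves that $t(\bar x)$ has a value, and
\[\IZFN+\Gamma\vdash(\exists y\in t(\bar x))\,A(\bar x,y).\]
\end{theorem}
\begin{proof}
Take the first projection of the term given by Theorem \ref{sound} in setting (II), and apply Lemmas \ref{total} and \ref{basic}iv).
\end{proof}

\begin{corollary}\label{rank}
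Let $\Gamma$ be a set of true quasi-negative sentences. If $\IZFN+\Gamma$ proves a sentence $\exists y\,A(y)$, then $A$ holds of some set of rank below $\BH$.
\end{corollary}
\begin{proof}
Let $t$ be the closed term of Theorem \ref{bound}. The statement that $t$ has a value is a $\Sigma^\PP$-theorem of $\IKPP$. By Theorem \ref{CR} it holds in some $V_\alpha$ with $\alpha<\BH$. By upward persistence the value of $t$ lies in $V_\alpha$, and this value contains a witness for $A$.
\end{proof}

\begin{remark}
Corollary \ref{rank} fails as soon as $\Sigma_1$-Separation is added. Let $C(S,f)$ say that $f$ is a function on $\omega$ with $f(n)=\{f(m):(m,n)\in S\}$ for all $n$. Separating the $S\subseteq\omega\times\omega$ with $\exists f\,C(S,f)$ and applying Collection, we prove that some set contains such an $f$ for every such $S$. Any set of this kind has uncountable rank.

Nor can Powerset be dropped from both theories in Theorem \ref{cons}. The negative translation interprets second order arithmetic in $\CZF^-$ with Separation for negated formulae, if set variables range over the $\neg\neg$-stable subsets of $\omega$. So that theory proves the consistency of $\IKP$. Corollary \ref{rank} applies to it all the same.
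\end{remark}

\section{The case of definable witnesses}
Throughout this section $T$ is one of
\[\IKP,\quad\IKPE,\quad\IKPP,\quad\CZF^-,\quad\CZF_\EE,\quad\CZF_\PP,\]
or one of the last three extended by Separation for all negated formulae or for all quasi-negative formulae. In addition $T$ may have any set of negated sentences as axioms. We may assume that $T$ is consistent.

The slash of \cite{My} cannot by itself verify Collection, because it finds a separate definable witness for each argument, and no definable set need contain them all. We shall require each witness to belong provably to a set computed by a realizer. The realizer then collects them.

\subsection{Realizability with truth}
Bounded quantifiers are now read as abbreviations. The \emph{strictly positive} subformulae of a formula are those reached without entering the antecedent of an implication.

\begin{definition}
A formula is \emph{flat} if for each of its strictly positive subformulae $B_0\vee B_1$ the classes $[B_0]$ and $[B_1]$, and for each of its strictly positive subformulae $\exists y\,B$ the class $\{y:B\}$, are sets given by operations of $T$ applied to the free variables.
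\end{definition}

\begin{lemma}\label{flatax}
All axioms of $T$ other than Set Induction and Strong Collection are flat.
\end{lemma}
\begin{proof}
Every formula $B$ for which $T$ has a Separation axiom is flat. For a negation there is nothing to check. For bounded and for quasi-negative $B$ the required sets are obtained by Separation from $1$, $a$, $\PP(a)$ or a function space. In the Kripke-Platek theories their definitions are bounded.

Pair, Union, Powerset, Exponentiation and Separation have the form
\begin{equation}\label{comp}
\forall\bar a\,\exists b\,\forall x\,(x\in b\leftrightarrow\theta(x,\bar a)),
\end{equation}
where $\theta$ is $x=a\vee x=a'$, $(\exists y\in a)x\in y$, $x\subseteq a$, ``$x$ is a function from $a$ to $a'$'' or $x\in a\wedge B$. In each case $\theta$ is flat, and the unique $b$ is given by an operation. The same reasoning applies to Infinity. Extensionality and negated sentences have no strictly positive $\vee$ or $\exists$.
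\end{proof}

Fix a derivation in $T$. Add to the list of Section 2 the operations that witness the flatness of those axioms in Lemma \ref{flatax} which it uses, with a dummy argument where necessary. From now on ``flat'' means flat by means of operations on this list.

\begin{definition}
The formulae $e\rr A$ are defined as follows, where $t\rp A$ says that $t$ is an inhabited set and $e\rr A$ for all $e\in t$.
\[\begin{array}{lcl}
e\rr A&\text{iff}&A,\quad\text{for $A$ atomic or }\bot\\
e\rr A\wedge B&\text{iff}&p_0e\rr A\ \wedge\ p_1e\rr B\\
e\rr A\vee B&\text{iff}&(p_0e=0\wedge p_1e\rr A)\vee(p_0e=1\wedge p_1e\rr B)\\
e\rr A\to B&\text{iff}&(A\to B)\wedge\forall d\,(d\rr A\to ed\rp B)\\
e\rr\forall x\,A(x)&\text{iff}&\forall x\ ex\rp A(x)\\
e\rr\exists x\,A(x)&\text{iff}&p_1e\rr A(p_0e).
\end{array}\]
\end{definition}

By induction on $A$, $T$ proves that $e\rr A$ implies $A$. Hence so does $t\rp A$.

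\subsection{Gluing to the definable sets}
Add finitely many constants $\bar c$ to the language, with no axioms about them, and let $\vdash$ denote provability from $T$ in this language.

\begin{definition}
A \emph{name} is a formula $\delta(y)$ with $\vdash\exists!y\,\delta(y)$. Provably equivalent names are identified, and we use names as terms for the sets they define. A term built from names which provably has a value is again a name.

The class of \emph{objects} is defined recursively. An object is a pair $a=(a^-,a^\circ)$, where $a^-$ is a name and $a^\circ$ is a set of objects such that $\vdash b^-\in a^-$ for all $b\in a^\circ$. Its \emph{height} is the least ordinal above the heights of the members of $a^\circ$. If $A$ has objects as parameters, $A^-$ is the result of replacing each $a$ by $a^-$.
\end{definition}

There are only countably many names, so the objects below a given height form a set.

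\begin{definition}
For a name $e$ and a sentence $A$ with objects as parameters, $e\rhd A$ holds if $\vdash e\rr A^-$ and the condition listed for $A$ is satisfied.
\[\begin{array}{ll}
\bot&\text{never}\\
a\in b&a\in b^\circ\\
a=b&a\text{ and }b\text{ are the same object}\\
B\wedge C&p_0e\rhd B\text{ and }p_1e\rhd C\\
B\vee C&\vdash p_0e=0\text{ and }p_1e\rhd B,\text{ or }\vdash p_0e=1\text{ and }p_1e\rhd C\\
B\to C\quad&ed\slp C\text{ for every name $d$ with }d\rhd B\\
\forall x\,B(x)&ea^-\slp B(a)\text{ for every object }a\\
\exists x\,B(x)&p_1e\rhd B(a)\text{ for some object $a$ with }a^-=p_0e.
\end{array}\]
Here $t\slp A$ means that $\vdash t\rp A^-$ and that there is a name $d$ with $\vdash d\in t$ and $d\rhd A$. We write $\Sl A$ if $e\rhd A$ for some name $e$.
\end{definition}

Note that $\Sl A$ implies $\vdash A^-$, and that $\Sl$ commutes with $\wedge$, $\vee$ and $\exists$. Also, once $\vdash e\rr A^-$ is known, the provability requirements met on unfolding $e\rhd A$ follow from the definition of $\rr$. We use this without comment.

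\begin{lemma}\label{flat}
For each flat formula $A(\bar x)$ there is a term $c_A(\bar x)$ such that:
\begin{description}
\item[i)] $T\vdash A\to c_A\rp A$.
\item[ii)] If $\Sl A(\bar a)$, then $c_A(\bar a^-)\slp A(\bar a)$.
\end{description}
Moreover, for flat $C$ and arbitrary $B$:
\begin{description}
\item[iii)] $\Sl(B\to C)$ iff $\vdash B^-\to C^-$ and $\Sl B$ implies $\Sl C$.
\item[iv)] $\Sl\forall x\,C(x)$ iff $\vdash\forall x\,C^-(x)$ and $\Sl C(a)$ for all objects $a$.
\end{description}
\end{lemma}
\begin{proof}
Write $t\times t'$ for $\bigcup_{e\in t}\bigcup_{d\in t'}\{(e,d)\}$. Put $c_A=\{0\}$ if $A$ is atomic or $\bot$, and
\begin{align*}
c_{B\wedge C}&=c_B\times c_C,& c_{B\vee C}&=\bigcup_{z\in[B]}(\{0\}\times c_B)\ \cup\bigcup_{z\in[C]}(\{1\}\times c_C),\\
c_{B\to C}&=\{\lambda z.c_C\},& c_{\exists yC}&=\bigcup_{y\in\{y:C\}}(\{y\}\times c_C(y)),\\
c_{\forall yC}&=\{\lambda y.c_C(y)\}.
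\end{align*}
Part i) follows by induction. Each union evaluates $c_B$ or $c_C$ only where the formula holds. For $B\to C$, a realizer of $B$ guarantees $B$ and hence $C$.

We prove ii)--iv) together by induction. The left to right directions of iii) and iv) are immediate from the definitions. Assume the right side of iii). Then $\vdash\lambda z.c_C\rr B^-\to C^-$ by i). If $d\rhd B$, then $\Sl C$, so $c_C\slp C$ by the induction hypothesis. Thus $\lambda z.c_C\rhd B\to C$. This proves iii), as well as ii) for implications. Universal quantifiers are treated in the same way.

If $\Sl\exists y\,C(y)$, choose an object $a$ with $\Sl C(a)$. Then $\vdash C^-(a^-)$, and there is a name $d\rhd C(a)$ provably in $c_C(a^-)$. The name $(a^-,d)$ is provably in $c_{\exists yC}$, and $(a^-,d)\rhd\exists y\,C(y)$. Disjunctions are treated likewise, with $0$ or $1$ in place of $a^-$. Conjunctions and atomic formulae are immediate.
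\end{proof}

\begin{lemma}\label{slashax}
If $A$ is an axiom used in the derivation, other than Set Induction and Strong Collection, then $\Sl A$.
\end{lemma}
\begin{proof}
We use Lemma \ref{flat}iii),iv) throughout. For a negated sentence $\neg B$, note that $\Sl B$ would make $T$ inconsistent. For Extensionality, $\Sl\forall x(x\in a\leftrightarrow x\in b)$ gives $\vdash a^-=b^-$ and $a^\circ=b^\circ$. So $a$ and $b$ are the same object.

For (\ref{comp}), given objects $\bar a$, let $b^-$ be the name of $\{x:\theta(x,\bar a^-)\}$, and let $b^\circ$ consist of the objects $x$ with $\Sl\theta(x,\bar a)$. To see that $b^\circ$ is a set, we bound the heights of these $x$. For Pair, Union and Separation this is clear. For Powerset, $x^\circ\subseteq a^\circ$. For Exponentiation, $\theta$ says that the elements of $x$ are Kuratowski pairs of elements of $a$ and $a'$. So every object three levels below $x$ lies in $a^\circ\cup a'^\circ$. Since $\Sl\theta(x,\bar a)$ implies $\vdash x^-\in b^-$, the pair $b=(b^-,b^\circ)$ is an object, and $\Sl\forall x(x\in b\leftrightarrow\theta)$.

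For Infinity, let $\tilde n=(n,\{\tilde m:m<n\})$ and $\tilde\omega=(\omega,\{\tilde n:n<\omega\})$, where the first components are the obvious names. Then $\Sl(x=\emptyset)$ iff $x$ is $\tilde0$. Also $\Sl(x=y\cup\{y\})$ iff $\vdash x^-=y^-\cup\{y^-\}$ and $x^\circ=y^\circ\cup\{y\}$. Hence $\Sl\Inf(\tilde\omega)$.
\end{proof}

\subsection{Embedding $T$ into the glued model}
\begin{theorem}[Soundness]\label{glue}
Suppose $B$ is obtained from assumptions $A_1,\dots,A_n$ in the fixed derivation, with free variables among $\bar x$. Then there is a term $t(\bar x,\bar z)$ such that:
\begin{description}
\item[(a)] $T\vdash z_1\rr A_1\wedge\dots\wedge z_n\rr A_n\to t(\bar x,\bar z)\rp B$.
\item[(b)] For all objects $\bar a$ and names $d_i\rhd A_i(\bar a)$ we have $t(\bar a^-,\bar d)\slp B(\bar a)$.
\end{description}
\end{theorem}
\begin{proof}
We use induction on the derivation. Variables that drop out are replaced by $\emptyset$ in (a) and by $\tilde0$ in (b). For the axioms of Lemma \ref{slashax} take $c_B$ and apply Lemma \ref{flat}.

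\medskip\noindent Case 1. Logical rules. We use $\{z_i\}$ for an assumption, and $\{0\}$ for $x=x$ and for $\bot$-elimination. Substitution of equals leaves the term unchanged. With $t_0,t_1,t_2$ belonging to the premises and $y$ the instantiating variable, the remaining terms are
\[\begin{array}{llll}
(\wedge I)&t_0\times t_1&(\wedge E)&\bigcup_{e\in t_0}\{p_ie\}\\[3pt]
(\to I)&\{\lambda z.t_0(z)\}\qquad&(\to E)&\bigcup_{e\in t_0}\bigcup_{d\in t_1}ed\\[3pt]
(\forall I)&\{\lambda x.t_0(x)\}&(\forall E)&\bigcup_{e\in t_0}ey\\[3pt]
(\exists I)&\{y\}\times t_0&(\exists E)&\bigcup_{e\in t_0}t_1(p_0e,p_1e)\\[3pt]
(\vee I)&\{i\}\times t_0&(\vee E)&\bigcup_{e\in t_0}\big(\bigcup_{z\in[p_0e=0]}t_1(p_1e)\cup\bigcup_{z\in[p_0e=1]}t_2(p_1e)\big).
\end{array}\]
For (a), each union over a term $t_j$ ranges over an inhabited set of realizers, and each of these contributes an inhabited set of realizers of the conclusion. In $(\vee E)$ one inner index set is $1$ and the other is empty. In $(\to I)$ the implication itself holds because the assumptions do.

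For (b), pick from each such $t_j$ the name supplied by the induction hypothesis. In $(\exists E)$, for example, we get a name $e$, provably in $t_0$, and an object $a$ with $a^-=p_0e$ such that $p_1e$ is in the relation $\rhd$ to the instance at $a$. By the induction hypothesis for the second premise, $t_1(a^-,p_1e)\slp B$. The name witnessing this is provably in the whole union. For $(\to I)$ and $(\forall I)$ the induction hypothesis is exactly the condition required of the displayed $\lambda$-term.

\medskip\noindent It remains to treat the two schemes. By $(\to I)$ it suffices to give a term for the conclusion from a realizer $g$ of the premise.

\medskip\noindent Case 2. Set Induction. Let $g\rr\forall x(\forall y(y\in x\to A(y))\to A(x))$. Choose $R$ with
\[Rgx\simeq\bigcup_{h\in gx}hq,\qquad\text{where }q=\lambda y.\{\lambda z.Rgy\}.\]
If $Rgy\rp A(y)$ for all $y\in x$, then $q\rr\forall y(y\in x\to A(y))$, and so $Rgx\rp A(x)$. By Set Induction in $T$, the term $\{\lambda x.Rgx\}$ satisfies (a).

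For (b), let the name $g$ be in the relation $\rhd$ to the premise. We show $Rga^-\slp A(a)$ by induction on the height of $a$. If $d\rhd b\in a$, then $b\in a^\circ$, so $Rgb^-\slp A(b)$. Hence $q\rhd\forall y(y\in a\to A(y))$. There is a name $h$, provably in $ga^-$, with $hq\slp A(a)$. The name witnessing this is provably in $Rga^-$.

\medskip\noindent Case 3. Strong Collection. Let $g\rr\forall x(x\in a\to\exists y\,A(x,y))$, and put $W(x)=\bigcup_{h\in gx}h0$. For $x\in a$ we have $W(x)\rp\exists y\,A(x,y)$. Define
\begin{align*}
v&=\bigcup_{x\in a}\ \bigcup_{w\in W(x)}\{p_0w\},\\
q_0&=\lambda x.\Big\{\lambda z.\bigcup_{w\in W(x)}\{(p_0w,(0,p_1w))\}\Big\},\\
q_1&=\lambda y.\Big\{\lambda z.\bigcup_{x\in a}\ \bigcup_{w\in W(x)}\ \bigcup_{z'\in[p_0w=y]}\{(x,(0,p_1w))\}\Big\}.
\end{align*}
Then $q_0\rr(\forall x\in a)(\exists y\in v)A$ and $q_1\rr(\forall y\in v)(\exists x\in a)A$. The union in $q_0$ is inhabited for $x\in a$, and that in $q_1$ is inhabited for $y\in v$. So $\{(v,(q_0,q_1))\}$ satisfies (a).

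For (b), let $a$ be an object and let the name $g$ be in the relation $\rhd$ to the premise. Form $W,v,q_0,q_1$ from $a^-$ and $g$. Call a triple $(x,w,y)$ \emph{good} if $x\in a^\circ$, $w$ is a name, $y$ is an object, and
\[\vdash w\in W(x^-),\qquad y^-=p_0w,\qquad p_1w\rhd A(x,y).\]
For $x\in a^\circ$ we have $0\rhd x\in a$, hence $W(x^-)\slp\exists y\,A(x,y)$. So $x$ occurs in a good triple. By Collection in the metatheory there is a set of good triples in which every $x\in a^\circ$ occurs. Let $Y$ be the set of their third components.

For $y\in Y$ we have $\vdash y^-\in v$, by the definition of $v$. Thus $b=(v,Y)$ is an object. Each $x\in a^\circ$ occurs in a chosen triple $(x,w,y)$, and then $(y^-,(0,p_1w))\rhd(\exists y'\in b)A(x,y')$. Each $y\in Y$ occurs in one, and then $(x^-,(0,p_1w))\rhd(\exists x'\in a)A(x',y)$. These two names provably belong to the unions in $q_0$ and $q_1$ respectively. Hence $(v,(q_0,q_1))$ is in the relation $\rhd$ to the conclusion, with witness $b$.
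\end{proof}

\subsection{The existence property}
\begin{theorem}\label{EP}
Each of the theories $T$ listed at the start of this section has the existence property with parameters. In particular this holds for $\IZFN$.
\end{theorem}
\begin{proof}
Fix a derivation of $\exists y\,A(\bar x,y)$, and take one constant $c_i$ for each $x_i$. Apply Theorem \ref{glue}(b) to the objects $a_i=(c_i,\emptyset)$. We obtain $\Sl\exists y\,A(\bar a,y)$, so $\Sl A(\bar a,b)$ for some object $b$. Therefore $\vdash A(\bar c,b^-)$. The name $b^-$ is a formula $C(\bar c,y)$. Since $T$ has no axioms about $\bar c$, we may replace $\bar c$ by $\bar x$.
\end{proof}

\begin{corollary}
Let $T$ be as above, and suppose that its additional negated axioms are true. Then every existential sentence provable in $T$ has a provably definable witness, and every set provably definable in $T$ without parameters has rank below $\BH$.
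\end{corollary}
\begin{proof}
$T$ is contained in $\IZFN+\Gamma$ for a set $\Gamma$ of true quasi-negative sentences. Combine Theorem \ref{EP} with Corollary \ref{rank}, applied to the defining formula.
\end{proof}

The corollary is not confined to weak theories. It applies, for instance, to $\IZFN$ with the double negations of all axioms of $\IZF$. This theory proves the double negation of every theorem of $\IZF$, and so is equiconsistent with $\ZF$ by \cite{Fr}.

\begin{remark}
With Collection, Proposition \ref{sharp} marks the limit of these results. One could instead keep full Separation and weaken Collection to Replacement. The existence property then holds \cite{My}, but the method of Section 3 does not apply, since membership in $\{x\in a:\exists y\,A\}$ would have to carry a bound for $y$. We have not been able to decide whether that theory is equiconsistent with $\ZF$. Its strength appears to be unknown (cf.\ \cite{FS,Mo}).
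\end{remark}

\end{document}
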